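\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\ii}{\mathbf i}
\newcommand{\ba}{\mathbf a}

\title{Matrix approximation of the $q$-deformed Segal-Bargmann transform:\\ the exact criterion and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ebron and Ho showed that, under four assumptions on the weights, the Segal-Bargmann transform of \'Sniady's matrix model converges to the $q$-deformed transform. For arbitrary normalized weights, we determine the size of the error up to constant factors. Convergence holds for all polynomials if and only if it holds for $x^4$, and if and only if two explicit averages tend to $q$ and $q^4$. We extend the criterion to models covering $-1\le q\le 1$, and prove uniform convergence on polynomials of growing degree, with an optimal exponent. For exchangeable weights the first six spectral moments decide convergence. For general weights no finite number of them does.
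\end{abstract}

\tableofcontents

\section{Introduction}

Let $\tr$ be the normalized trace on the space $\mathbb M_D$ of $D\times D$ complex matrices, and set $\|A\|^2=\E\tr(AA^*)$ for a random matrix $A$. Let $X$ be a centred Gaussian Hermitian matrix with $\E X^2=1$, and let $X',X''$ be independent copies. Fix $s>t/2>0$ and put $Z=\sqrt{s-t/2}\,X'+i\sqrt{t/2}\,X''$. Applied entry by entry, the two-parameter Segal-Bargmann transform of Driver and Hall \cite{DH} sends a polynomial $P$ to
\[
(\mathbf S^{s,t}P)(Z)=\E\big[P(Z+\sqrt t\,X)\,\big|\,Z\big].
\]
The same formula applies to noncommutative polynomials in $x_1,\dots,x_m$, with an independent copy of $(X,Z)$ for each variable.

\subsection{The $q$-Deformed Transform and Its Matrix Models}

Let $-1\le q\le1$. The $q$-Hermite polynomials are given by $H_0^{q,r}=1$, $H_1^{q,r}=x$ and
\[
H_{n+1}^{q,r}=xH_n^{q,r}-r(1+q+\dots+q^{n-1})H_{n-1}^{q,r}.
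\]
For $r>0$ they are orthogonal for the $q$-Gaussian law $\nu_q^r$ of variance $r$ \cite{BKS}. The $q$-deformed Segal-Bargmann transform is defined on polynomials by $\mathscr S_q^{s,t}H_n^{q,s}=H_n^{q,s-t}$. Its version in several variables is recalled in Section~\ref{sec:wick}. We study
\[
\Err(P)=\big\|(\mathbf S^{s,t}P)(Z)-(\mathscr S_q^{s,t}P)(Z)\big\|.
\]
In \cite{Biane}, Biane proves that $\Err(P)\to0$ for the Gaussian unitary ensemble (GUE), with $q=0$ and $s=t$.

In \cite{CH}, C\'ebron and Ho treat $0\le q\le1$ using the following model of \'Sniady \cite{Sn}. Let $d\ge2$ and $D=d^N$. For $S\subset\{1,\dots,N\}$, let $R_S\in\mathbb M_d^{\otimes N}$ be a GUE matrix on the factors in $S$, tensored with the identity on the others, with $\E R_S^2=1$. The $R_S$ are independent, and
\begin{equation}\label{eq:sniady}
X=\sum_S\sigma_SR_S,\qquad \sum_S\sigma_S^2=1.
\end{equation}
Let $S_1,S_2,\dots$ be independent random sets with law $(\sigma_S^2)$. The main theorem of \cite{CH} is that $\Err(P)\to0$ for every fixed $P$ under \'Sniady's assumptions. Besides the normalization, these require that triple intersections be rare, that the numbers $|S_i\cap S_j|$ converge jointly to independent variables, and that each $S_i$ have many points outside finitely many of the others. The theorem gives neither a rate nor a converse.

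\subsection{The Exact Criterion}

We keep only the normalization. It cannot be omitted, since without it $\Err(x^2)=t\,|\sum\sigma_S^2-1|$. Set
\begin{equation}\label{eq:abc}
\alpha=\E\, d^{-2|S_1\cap S_2|},\qquad
\beta=\E\, d^{-2|S_1\cap(S_2\cup S_3)|},\qquad
\gamma=\E\, d^{-2|(S_1\cup S_2)\cap(S_3\cup S_4)|},
\end{equation}
and define $\Delta\ge0$ by
\begin{equation}\label{eq:Delta}
\Delta^2=(\beta-2q\alpha+q^2)+(\gamma-2q^2\beta+q^4).
\end{equation}

\begin{theorem}[see Theorems~\ref{th:upper} and~\ref{th:lower}]\label{th:main}
Let $0\le q\le1$. For all $d$, $N$, $\sigma$ and every noncommutative polynomial $P$,
\[
\Err(P)\le C\Delta\qquad\text{and}\qquad \Err(x^4)\ge c\,st\,\Delta,
\]
where $C$ depends only on $P$ and $s$, and $c>0$ is absolute. Along any sequence of models \eqref{eq:sniady}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Err(P)\to0$ for every noncommutative polynomial $P$;
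\item[(ii)] $\Err(x^4)\to0$;
\item[(iii)] $\alpha\to q$ and $\gamma\to q^4$;
\item[(iv)] independent copies of $X$ converge in joint moments to $q$-independent $q$-Gaussian variables.
\end{enumerate}
\end{theorem}

\'Sniady's assumptions imply (iv) by \cite[Theorem 1]{Sn}, so this contains the theorem of \cite{CH}. It also contains Biane's theorem, although the GUE violates the assumption on triple intersections. For \'Sniady's binomial weights, the exact rate is $N^{-1/4}$ (Section~\ref{sec:ex}).

Condition (iii) is the analogue of the characterization of quasirandom graphs by edges and four-cycles, due to Chung, Graham and Wilson \cite{CGW}. The link between $q$-Gaussian limits and constant graph limits appears in the work of C\'ebron, Oliveira Santos and Youssef \cite{CSY}; see also \cite{BKNPW}.

\subsection{Negative Values of $q$}

The upper bound holds for all $-1\le q\le1$ and for all \emph{Weyl models}, by which we mean Gaussian combinations of unitaries that commute up to scalars (Definition~\ref{def:weyl}). When the unitaries are Hermitian, convergence in one variable is again equivalent to $\Delta\to0$, and it suffices to test $x^3,x^4,x^5$ (Theorem~\ref{th:pauli}). The Sachdev-Ye-Kitaev (SYK) model then gives every negative $q$, with error $O(N^{-1/2})$. For that model, convergence without a rate could also be obtained by combining the argument of \cite{CH} with the limit theorem of Pluma and Speicher \cite{PS}.

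\subsection{Polynomials of Growing Degree}

The dependence on the degree is controlled by an operator norm $\delta$, defined in Section~\ref{sec:weyl}, which satisfies $\delta^2/3\le\Delta\le5\delta$.

\begin{theorem}[see Section~\ref{sec:degree}]\label{th:degree}
Let $|q|<1$. There are $c_q,C_q>0$ such that, for every Weyl model and every $n\ge1$ with $n^3\delta\le c_q$, all $P\in\mathbb C[x]$ of degree at most $n$ satisfy
\[
\Err(P)\le C_q\,n^3\delta\,\|P\|_{L^2(\nu_q^s)}.
\]
For $q=0$, the statement becomes false if $n^3$ is replaced throughout by a smaller power of $n$.
\end{theorem}

In particular, Biane's theorem holds uniformly in degree $o(D^{1/3})$.

\subsection{Hypotheses on the Spectrum}

One would like to assume only that the spectral moments of the single matrix $X$ tend to those of $\nu_q^1$. Call the weights \emph{exchangeable} if $\sigma_S^2$ depends only on $|S|$, as in both examples given in \cite{CH}.

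\begin{theorem}[see Section~\ref{sec:spectrum}]\label{th:spectrum}
Fix $d\ge2$ and let $N\to\infty$.
\begin{enumerate}
\item[(a)] For exchangeable weights and $0\le q\le1$, conditions (i)--(iv) hold if and only if $\E\tr X^4$ and $\E\tr X^6$ tend to the corresponding moments of $\nu_q^1$.
\item[(b)] For every $0<q<1$ and every $n$, there are weights for which $\E\tr X^k\to\int x^k\,d\nu_q^1$ for all $k\le2n$, while $\liminf\Err(x^4)>0$.
\end{enumerate}
\end{theorem}

We do not settle whether, for arbitrary weights, convergence of \emph{all} the moments of one matrix is sufficient.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} expresses the error through Wiener chaos. Section~\ref{sec:rate} contains the proof of Theorem~\ref{th:main}, its extension to negative $q$, and examples. Sections~\ref{sec:degree} and~\ref{sec:spectrum} are devoted to Theorems~\ref{th:degree} and~\ref{th:spectrum}.

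\section{Preliminaries}\label{sec:prelim}

Replacing $P(x)$ by $P(\sqrt s\,x)$ and $t$ by $t/s$, we assume from now on that $s=1$. We put $\varrho=1-t\in(-1,1)$.

\subsection{Weyl Models}\label{sec:weyl}

\begin{definition}\label{def:weyl}
Let $\Omega$ be a finite set with an involution $a\mapsto\bar a$ and an invariant probability $p$. Let $(U_a)_{a\in\Omega}$ be unitary matrices with $U_{\bar a}=U_a^*$ and $U_aU_b=\chi(a,b)U_bU_a$ for scalars $\chi(a,b)$. The associated Weyl model is
\[
X=\sum_{a\in\Omega}\sqrt{p_a}\,g_aU_a,
\]
where the $g_a$ are centred, jointly Gaussian, orthonormal complex variables with $g_{\bar a}=\overline{g_a}$. It is a Pauli model if $\bar a=a$ for all $a$; then $\chi=\pm1$.
\end{definition}

We have $|\chi|=1$ and $\chi(b,a)=\chi(\bar a,b)=\chi(a,\bar b)=\overline{\chi(a,b)}$. Under an expectation, labels $a,b,c,\dots$ are independent with law $p$. Set
\[
\lambda(a_1,\dots,a_k)=\E_c\prod_{j=1}^k\chi(c,a_j),
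\]
which is real by the symmetry $c\mapsto\bar c$. Define
\[
\alpha=\E\lambda(a),\qquad\beta=\E\lambda(a)^2=\E\lambda(a,b),\qquad\gamma=\E\lambda(a,b)^2 .
\]
Then \eqref{eq:Delta} reads
\begin{equation}\label{eq:Delta2}
\Delta^2=\E(\lambda(a)-q)^2+\E(\lambda(a,b)-q^2)^2 .
\end{equation}
Since $\alpha^4\le\beta^2\le\gamma$, we obtain
\begin{equation}\label{eq:crit}
\Delta\to0\quad\Longleftrightarrow\quad\alpha\to q\ \text{ and }\ \gamma\to q^4 .
\end{equation}

Let $K$ be the self-adjoint operator on $L^2(p)$ with kernel $\chi$, and let $\Pi$ be the projection onto the constants. Put
\[
V=K-q\Pi,\qquad\delta=\|V\|_{\rm op}.
\]
We write $\|\cdot\|_r$ for Schatten norms. The kernel $V(a,b)=\chi(a,b)-q$ is bounded by $2$, so $\delta\le\|V\|_2\le2$. We have $K1=\lambda$, and $K^2$ has kernel $\lambda(\bar a,b)$. Hence $\Delta^2=\|V1\|^2+\|K^2-q^2\Pi\|_2^2$. The identity $K^2-q^2\Pi=V^2+q(V\Pi+\Pi V)$ gives
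\begin{equation}\label{eq:schatten}
\|V1\|\le\Delta,\qquad\delta^2\le\|V\|_4^2\le3\Delta,\qquad\Delta\le5\delta .
\end{equation}

\subsection{\'Sniady's Model as a Weyl Model}

For $d=2$, the following description underlies the heuristics of \cite[Section 2]{Sn}. Take $\Omega=((\mathbb Z/d\mathbb Z)^2)^N$ and $\bar a=-a$. Let $U_a$ be the tensor products of clock and shift matrices, with phases chosen so that $U_{-a}=U_a^*$. Then
\[
\chi(a,b)=\exp\Big(\frac{2\pi i}d\sum_{r=1}^N\det(a_r,b_r)\Big).
\]
Let $\Omega_S$ be the subgroup of labels supported in $S$. The $U_a$ with $a\in\Omega_S$ form an orthonormal basis of the matrices acting on the factors in $S$. Thus $R_S$ is the Weyl model of the uniform law on $\Omega_S$. Consequently \eqref{eq:sniady} is the Weyl model in which one draws $S$ with probability $\sigma_S^2$, and then $a$ uniformly in $\Omega_S$.

The mean of $\chi(\cdot,a)$ over $\Omega_S$ is $1$ if $a$ vanishes on $S$, and $0$ otherwise. Therefore
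\[
\lambda(a)=\mathbb P(S_1\cap\operatorname{supp}a=\varnothing),\qquad\lambda(a,b)=\lambda(a+b).
\]
A sum of independent uniform elements of $\Omega_S$ and $\Omega_{S'}$ is uniform in $\Omega_{S\cup S'}$. It follows that $\alpha,\beta,\gamma$ are given by \eqref{eq:abc}.

\subsection{Wick Products and the Error}\label{sec:wick}

Let $\ii=(i_1,\dots,i_n)$ be a word in $\{1,\dots,m\}$. Let $\mathcal F(\ii)$ be the set of partitions of $\{1,\dots,n\}$ into singletons and pairs $\{j,k\}$ with $i_j=i_k$. For $\pi\in\mathcal F(\ii)$, let $\sharp\pi$ be the number of pairs and $\ii(\pi)$ the subword at the singletons. The graph $G_\pi$ has the blocks as vertices. It joins two pairs if they cross, and joins a pair to each singleton that it encloses. Let $e(\pi)$ be its number of edges.

The $q$-Wick polynomials $H_\ii^{q,r}$ are determined by the triangular system
\begin{equation}\label{eq:qwick}
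x_{i_1}\cdots x_{i_n}=\sum_{\pi\in\mathcal F(\ii)}r^{\sharp\pi}q^{e(\pi)}H^{q,r}_{\ii(\pi)};
\end{equation}
see \cite{EP}. For $m=1$ they are the $q$-Hermite polynomials. We abbreviate $H_\ii=H_\ii^{q,1}$. The transform of \cite{CH} sends $H_\ii$ to $H_\ii^{q,\varrho}$.

On the matrix side we use ordinary Gaussian Wick products \cite[Chapter 3]{Janson}. Let $(\xi,r)$ be one of $(X,1)$, $(Z+\sqrt tX,1)$, $(Z,\varrho)$, and write $\xi_i=\sum_a\sqrt{p_a}\,\xi_{i,a}U_a$. The only bilinear covariances that can be nonzero are $\E[\xi_{i,a}\xi_{i,\bar a}]=r$. For $f:\Omega^n\to\mathbb C$, put
\[
I^\xi_\ii(f)=\sum_{\ba\in\Omega^n}f(\ba)\sqrt{p_{a_1}\cdots p_{a_n}}\;{:}\xi_{i_1,a_1}\cdots\xi_{i_n,a_n}{:}\;U_{a_1}\cdots U_{a_n}.
\]
We omit $\xi$ when $\xi=X$, and write $I_n$ when $m=1$.

For a permutation $\omega$, let $\ba_\omega$ be the permuted tuple, and define the phase $\varepsilon_\omega(\ba)$ by $U_{a_{\omega(1)}}\cdots U_{a_{\omega(n)}}=\varepsilon_\omega(\ba)U_{a_1}\cdots U_{a_n}$. The inner product of two Wick products is a sum over matchings of their factors. Hence
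\begin{equation}\label{eq:norm}
\|I_\ii(f)\|^2\le n!\,\E|f|^2,\qquad
\|I_n(f)\|^2=\frac1{n!}\E\Big|\sum_\omega\varepsilon_\omega(\ba)f(\ba_\omega)\Big|^2 .
\end{equation}

Expand a product of Gaussian coefficients into Wick products. A contracted pair carries $U_a$ and $U_a^*$. Bringing these together produces one commutation factor for each enclosed singleton and each crossing pair, while the two factors from a nested pair cancel. Thus
\begin{equation}\label{eq:wick}
\xi_{i_1}\cdots\xi_{i_n}=\sum_{\pi\in\mathcal F(\ii)}r^{\sharp\pi}I^\xi_{\ii(\pi)}(F_\pi),
\qquad F_\pi=\E_{\rm pairs}\prod_{(u,v)\in G_\pi}\chi(a_u,a_v).
\end{equation}
Here the edges are suitably oriented, and the labels of the pairs are averaged, so that $F_\pi$ is a function of the labels of the singletons.

Define linear maps $J$ and $T$ by
\[
JH_\ii=I_\ii(1),\qquad TP=P(X)-JP .
\]
So $T$ compares $q$-Hermite polynomials with Wick powers. Their agreement in the double-scaling limit is used in the physics literature \cite{TT}. For a word $\ii$ of length $n$, write $TH_\ii=\sum_{k\ge1}T_kH_\ii$ with $T_kH_\ii$ in the chaos of order $n-2k$, and extend $T_k$ linearly.

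\begin{proposition}\label{pr:error}
We have $\Err(P)=\|\sum_{k\ge1}(1-\varrho^k)T_kP\|$. In particular $\Err(H_\ii)\le2\|TH_\ii\|$, and
\begin{equation}\label{eq:top}
\Err(x^{n+2})\ge t\,\|I_n(f_n)\|,\qquad
f_n(\ba)=\sum_{1\le j\le k\le n}\big(\lambda(a_j,\dots,a_k)-q^{k-j+1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Inverting \eqref{eq:qwick} and inserting \eqref{eq:wick} gives
\[
H_\ii^{q,r}(\xi)=I_\ii^\xi(1)+\sum_{k\ge1}r^k\sum_{|\mathbf j|=n-2k}I^\xi_{\mathbf j}(f_{\ii,\mathbf j}),
\]
with the same functions $f_{\ii,\mathbf j}$ for the three choices of $(\xi,r)$. Conditioning on $Z$ turns $I_{\mathbf j}^{Z+\sqrt tX}(f)$ into $I_{\mathbf j}^Z(f)$. The difference of the two transforms of $H_\ii$ is therefore $\sum_k(1-\varrho^k)\sum_{\mathbf j}I^Z_{\mathbf j}(f_{\ii,\mathbf j})$. The coefficients of $Z$ are orthonormal, like those of $X$, so replacing $I^Z$ by $I^X$ preserves inner products. This proves the formula. The bound on $\Err(H_\ii)$ follows from the orthogonality of the chaoses.

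For $P=x^{n+2}$, the component of order $n$ in the formula is $t\,T_1H_{n+2}$, which is $t$ times the component of order $n$ of $TP$. By \eqref{eq:qwick} and \eqref{eq:wick}, the latter comes from the partitions with one pair and equals $I_n(f_n)$.
\end{proof}

\section{The Optimal Rate of Convergence}\label{sec:rate}

We first bound the error from above in any Weyl model, and then turn to the converse.

\subsection{The Upper Bound}

The usual counting lemma for graphs would give a bound of order $\delta$, which can be as large as $\sqrt\Delta$. The next estimate avoids this loss. It is in the spirit of the inequalities of Lov\'asz for signed graphons \cite{Lov}.

\begin{lemma}\label{le:graph}
Let $G$ be an oriented simple graph with $e\ge1$ edges. Suppose that its vertices are divided into roots and inner vertices, and that no two roots are adjacent. Then the function $\Phi_G=\E_{\rm inner}\prod_{(u,v)\in G}V(a_u,a_v)$ of the root labels has $L^2$ norm at most $2^e\Delta$.
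\end{lemma}

\begin{proof}
If an inner vertex has degree one, average over its label first. This produces $V1$ or its conjugate, and $\|\Phi_G\|\le2^{e-1}\|V1\|$.

Otherwise, take a maximal path with at least one edge and no root in its interior. If one of its ends is inner, that end has a second neighbour on the path. So $G$ contains a subgraph of one of three kinds:
\begin{enumerate}
\item a cycle without roots;
\item a cycle with exactly one root;
\item a path of length at least two whose only roots are its two ends.
\end{enumerate}
Choose such a subgraph $G'$ with the fewest vertices, and let $k$ be its number of edges. It is induced, because a chord would produce a cycle with fewer vertices and at most one root.

Freeze all labels outside $G'$. The edges outside $G'$ contribute $2^{e-k}$ times a product of functions bounded by $1$, each depending on at most one label of $G'$. Below, the $B_j$ are the corresponding multiplication operators, and each $V_j$ is $V$ or its transpose. We average over the inner labels of $G'$ and use H\"older's inequality for Schatten norms.

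In the first case $k\ge3$, and
\[
|\operatorname{Tr}(V_1B_1\cdots V_kB_k)|\le\|V\|_4^2\,\|V\|_2\,\delta^{k-3}\le2^{k-2}\|V\|_4^2 .
\]
In the third case we obtain the kernel of $V_1B_1\cdots B_{k-1}V_k$, whose $L^2$ norm is at most $2^{k-2}\|V\|_4^2$. In the second case we obtain $\E_b[A(a,b)V_k(b,a)]$, where $A=V_1B_1\cdots V_{k-1}B_{k-1}$. Its $L^2$ norm in $a$ is at most $2\|A\|_2\le2^{k-2}\|V\|_4^2$.

These bounds are uniform in the frozen labels. Jensen's inequality and \eqref{eq:schatten} give $\|\Phi_G\|\le2^{e-2}\cdot3\Delta$.
\end{proof}

\begin{theorem}\label{th:upper}
For every noncommutative polynomial $P$ there is a constant $C$ such that, for every Weyl model and every $-1\le q\le1$,
\[
\Err(P)\le C\Delta,\qquad|\E\tr P(X)-\tau_q[P]|\le C\Delta .
\]
Here $\tau_q$ is the joint distribution of standard $q$-independent $q$-Gaussian variables.
\end{theorem}

\begin{proof}
In $F_\pi$, expand each factor as $\chi=q+V$. Apply Lemma~\ref{le:graph} to each nonempty set of edges, with the singletons as roots. This gives $\|F_\pi-q^{e(\pi)}\|\le3^{e(\pi)}\Delta$. By \eqref{eq:qwick} and \eqref{eq:wick},
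\[
T(x_{i_1}\cdots x_{i_n})=\sum_{\pi\in\mathcal F(\ii)}I_{\ii(\pi)}\big(F_\pi-q^{e(\pi)}\big),
\]
so \eqref{eq:norm} yields $\|TP\|\le C\Delta$. For the first claim, expand $P$ in the $H_\ii$ and use Proposition~\ref{pr:error}. The coefficients of the changes of basis are polynomials in $q$, hence bounded. For the second claim, note that $\E\tr JP$ is the coefficient of the empty word in this expansion, which is $\tau_q[P]$.
\end{proof}

\subsection{The Lower Bound in \'Sniady's Model}

Write $h=\lambda-q$ and
\[
f(a,b)=f_2(a,b)=h(a)+h(b)+\lambda(a+b)-q^2 .
\]
By \eqref{eq:norm}, $\|I_2(f)\|^2=\E[f^2(1+\Re\chi(a,b))]$. The weight vanishes on anticommuting pairs, and we must show that $f$ cannot concentrate there.

\begin{lemma}\label{le:weight}
There is an absolute $c_0>0$ such that $\E[f^2(1+\Re\chi)]\ge c_0\,\E f^2$ in every model \eqref{eq:sniady}.
\end{lemma}

\begin{proof}
Condition on the sets $S,S'$ from which $a,b$ are drawn, and on their coordinates outside $S\cap S'$. The remaining parts $x,y$ are independent and uniform in $\Omega_{S\cap S'}$, a group of order $M^2$ with $M=d^{|S\cap S'|}$. We have $\chi(a,b)=\chi(x,y)$ and
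\[
f=w_1(x)+w_2(y)+w_3(x+y)
\]
for real functions $w_j$. We prove the inequality for all functions of this form. The case $M=1$ is trivial.

Let $M\ge3$. Shift the $w_j$ by constants so that their means agree. Since $x$, $y$, $x+y$ are pairwise independent, $\sum_j\|w_j\|^2\le\E f^2$. Note that $\chi(x,y)=\chi(x,x+y)=\chi(x+y,y)$. In $\E[f^2\chi]$, the square of $w_j$ therefore contributes $w_j(0)^2/M^2\ge0$. By Parseval's identity, the product of $w_j$ and $w_k$, for $j\neq k$, contributes at most $\|w_j\|\|w_k\|/M$ in modulus. Thus
\[
\E[f^2\,\Re\chi]\ge-\frac2M\sum_j\|w_j\|^2\ge-\frac23\E f^2 .
\]

Let $M=2$. The space of functions is now fixed and finite-dimensional, so it suffices to show that $f=0$ if $f$ vanishes on all commuting pairs. As $f(0,0)=0$, we may take $w_j(0)=0$ for all $j$. The pairs $(x,0)$, $(0,x)$, $(x,x)$ give $w_1+w_3=w_2+w_3=w_1+w_2=0$. Hence all $w_j$ vanish.
\end{proof}

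\begin{theorem}\label{th:lower}
For $0\le q\le1$ and every model \eqref{eq:sniady}, $\Err(x^4)\ge t\sqrt{c_0/58}\,\Delta$.
\end{theorem}

\begin{proof}
The value $h(a)$ depends only on the support of $a$. Given their supports $A,B$, the labels $a,b$ have independent uniform nonzero coordinates there. So the conditional mean of $\chi(a,b)$ is
\[
\Big(\frac{-1}{d^2-1}\Big)^{|A\cap B|}\in[-\tfrac13,1].
\]
This differs from $\frac13$ by at most $\frac23$. Hence
\[
\langle Kh,h\rangle\ge\tfrac13(\E h)^2-\tfrac23(\E|h|)^2\ge-\tfrac23\|h\|^2 .
\]
Since $\E_b\lambda(a+b)=K\lambda(a)$, we have $\E_bf=(1+q)h+Kh+\E h$. Taking the inner product with $h$ gives $\|h\|\le3\|f\|$. Then $\|\lambda(a+b)-q^2\|\le7\|f\|$, and $\Delta^2\le58\|f\|^2$ by \eqref{eq:Delta2}. We conclude with Lemma~\ref{le:weight} and \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The two estimates follow from Theorems~\ref{th:upper} and~\ref{th:lower} by scaling. With \eqref{eq:crit}, these theorems show that (i), (ii) and (iii) are equivalent and imply (iv). Finally (iv) implies (iii), because
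\[
\alpha=\E\tr(X_1X_2X_1X_2),\qquad\gamma=\E\tr(X_1X_2X_3X_4X_2X_1X_4X_3),
\]
and the corresponding $q$-Gaussian moments are $q$ and $q^4$.
\end{proof}

\begin{remark}
Degree three is not enough. The error vanishes in degree at most two, and $\Err(x^3)=t\|\lambda-q\|$. Let $S_1$ be one of two complementary halves of $\{1,\dots,N\}$, with equal probabilities. Then $\alpha\to\frac12$ and $\beta\to\frac14$, so $\Err(x^3)\to0$ for $q=\frac12$. However $\gamma\to\frac18\ne q^4$.
\end{remark}

\subsection{The Criterion for Pauli Models}

\begin{theorem}\label{th:pauli}
Let $-1\le q\le1$. Along any sequence of Pauli models, conditions (i), (iii) and (iv) of Theorem~\ref{th:main} are each equivalent to the convergence $\Err(x^k)\to0$ for $k=3,4,5$.
\end{theorem}

\begin{proof}
In view of the preceding proof, we only need to deduce (iii) from the last condition. Write $\chi_{ab}=\chi(a,b)$. Limits of functions are taken in $L^2$. By \eqref{eq:top} and \eqref{eq:norm} with $n=1,2$,
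\begin{equation}\label{eq:p1}
\lambda(a)\to q,\qquad(1+\chi_{ab})(\lambda(a,b)-q^2)\to0 .
\end{equation}
For $n=3$, consider the terms of $f_3$ involving two adjacent labels. In \eqref{eq:norm}, group the permutations that differ by exchanging these labels. This shows that such terms are negligible by \eqref{eq:p1}, as are the terms involving one label. Therefore $(\lambda(a,b,c)-q^3)\sum_\omega\varepsilon_\omega\to0$.

If $\chi_{ab}\chi_{bc}\chi_{ac}=1$, then $\sum_\omega\varepsilon_\omega=2+(\chi_{ab}+\chi_{bc})(1+\chi_{ac})\in\{6,2,-2\}$. Otherwise $\chi_{ab}+\chi_{ac}\chi_{bc}=0$. Hence
\begin{equation}\label{eq:p2}
\E\big[(\lambda(a,b,c)-q^3)(\chi_{ab}+\chi_{ac}\chi_{bc})\big]\to0 .
\end{equation}
From \eqref{eq:p1} we get $\alpha\to q$, $\beta\to q^2$ and $\E[\chi_{ab}\lambda(a,b)]\to q^3$. Consequently
\[
\E[\lambda(a,b,c)\chi_{ab}]=\E[\lambda(e)\chi_{ea}\chi_{eb}\chi_{ab}]\to q^4 .
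\]
Now \eqref{eq:p2} gives $\E[\chi_{ce}\lambda(c,e)^2]=\E[\lambda(a,b,c)\chi_{ac}\chi_{bc}]\to q^5$. On the other hand, \eqref{eq:p1} gives $\E[(1+\chi_{ce})\lambda(c,e)^2]\to q^4+q^5$. Subtracting, $\gamma\to q^4$.
\end{proof}

\subsection{Examples}\label{sec:ex}

Put $\kappa=1-d^{-2}$. We use the following bound of Diaconis and Freedman \cite{DF}: for an urn of $N$ balls in two colours, the laws of $k$ draws with and without replacement are at $\ell^1$ distance at most $4k/N$. Thus, for a uniform $k$-subset $S$, a fixed set $F$ and $|z|\le1$,
\begin{equation}\label{eq:DF}
\Big|\E z^{|S\cap F|}-\big(1-(1-z)|F|/N\big)^k\Big|\le4k/N .
\end{equation}

\paragraph{The GUE.} Here $S_1=\{1,\dots,N\}$ and $q=0$. We have $K^2=D^{-2}\,\mathrm{Id}$, so $\delta=1/D$, and $\Delta=\sqrt2/D$.

\paragraph{Binomial weights.} Each point belongs to $S_1$ independently with probability $u=c/\sqrt N$, and $q=e^{-\kappa c^2}$. Then
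\[
\alpha=(1-\kappa u^2)^N,\quad\beta=(1-\kappa u^2(2-u))^N,\quad\gamma=(1-\kappa u^2(2-u)^2)^N,
\]
which gives
\[
\Delta^2=\kappa c^3(q^2+2q^4)N^{-1/2}+O(N^{-1}).
\]
So $\Err(x^4)$ is of exact order $N^{-1/4}$.

Moreover, $K$ is the $N$-th tensor power of an operator with Hilbert-Schmidt norm $1$ and largest eigenvalue at least $1-\kappa u^2$. Thus $K$ is within $\sqrt2u$ in operator norm of a self-adjoint operator of rank one. Together with $\|K1-q\|\le\Delta$, this gives $\delta=O(N^{-1/4})$. By Theorem~\ref{th:degree}, convergence is uniform in degree $o(N^{1/12})$.

\paragraph{The SYK model.} This is the Pauli model in which $p$ is uniform on the $k$-subsets of $\{1,\dots,N\}$, and $U_A$ is the product of the Clifford generators indexed by $A$, made Hermitian by a phase. We have $\chi(A,B)=(-1)^{k+|A\cap B|}$. Let $k=c\sqrt N+O(1)$ have fixed parity, with $c\ge0$, and put $q=(-1)^ke^{-2c^2}$. By \eqref{eq:DF},
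\[
\lambda(A)=q+O(N^{-1/2}),\qquad\lambda(A,B)=e^{-4k(k-|A\cap B|)/N}+O(N^{-1/2}).
\]
Since $\E|A\cap B|^2=O(1)$, we get $\Delta=O(N^{-1/2})$. Odd $k$ gives every $q\in[-1,0)$.

\section{Uniform Convergence in Growing Degree}\label{sec:degree}

In this section $|q|<1$, and $C$ denotes constants depending only on $q$. We put $\eta=n\delta$ and assume $n^2\eta\le c_q$, with $c_q\le1$ sufficiently small.

\subsection{An Approximate $q$-Commutation Relation}

We split $X$ into a creation and an annihilation part. The relations involved go back to Bo\.zejko and Speicher \cite{BS}. The idea of comparing them with a $q$-oscillator through the spectrum of the commutation matrix is taken from Basu, Kothari and Midha \cite{BKM}, who use it to estimate the norm of the SYK Hamiltonian.

Let $\mathcal L_k$ be the $\mathbb M_D$-valued Wiener chaos of order $k$. Multiplication by $g_a$ is $b_a^*+b_{\bar a}$, where the $b_a$ are the canonical annihilation operators. Put $A_a=b_a\otimes U_a^*$, with matrices acting on the left, and $Y=\sqrt{1-q}\sum_a\sqrt{p_a}A_a$. Then $Y+Y^*$ is left multiplication by $\sqrt{1-q}\,X$. From $A_aA_c^*=\mathbf 1_{a=c}+\chi(c,a)A_c^*A_a$ we get
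\begin{equation}\label{eq:qccr}
YY^*-qY^*Y=(1-q)(1+R),\qquad R=\sum_{a,c}\sqrt{p_ap_c}\,V(c,a)A_c^*A_a .
\end{equation}
The operator $R$ preserves $\mathcal L_k$ and is self-adjoint there. For $v\in\mathcal L_k$,
\[
|\langle Rv,v\rangle|\le\delta\sum_a\|A_av\|^2=k\delta\|v\|^2 .
\]
So $R$ has norm at most $\eta$ on $\mathcal L_{\le n}=\mathcal L_0\oplus\dots\oplus\mathcal L_n$.

\begin{lemma}\label{le:edge}
The compression $\mathsf y$ of $Y+Y^*$ to $\mathcal L_{\le n}$ has norm at most $2+\eta$. Moreover, there is $\theta<1$, depending only on $q$, such that $(qY^*)^j$ has norm at most $C\theta^j$ on $\mathcal L_k$ whenever $j+k\le n$.
\end{lemma}

\begin{proof}
If $q\ge0$, induction on $k$ in \eqref{eq:qccr} gives $\|Y^*|_{\mathcal L_k}\|^2\le1+\eta$ for $k\le n$. Hence $\|\mathsf y\|\le2\sqrt{1+\eta}\le2+\eta$. If $q<0$, we use
\[
(1\pm Y)(1\pm Y^*)-q(1\pm Y^*)(1\pm Y)=(1-q)\big(2\pm(Y+Y^*)+R\big).
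\]
(For $R=0$, this is the algebra of the asymmetric exclusion process \cite{DEHP}.) The left side is positive, so again $\|\mathsf y\|\le2+\eta$.

In both cases \eqref{eq:qccr} gives $\|Y^*|_{\mathcal L_k}\|\le2$ for $k\le n$. Put $\Lambda=1-Y^*Y$, which has norm at most $3$ on $\mathcal L_{\le n}$. We have $YY^*=1-q\Lambda+O(\eta)$, and therefore $\Lambda Y^*=qY^*\Lambda+O(\eta)$. By induction on $j$,
\[
Y^jY^{*j}=\prod_{l=1}^j(1-q^l\Lambda)+O_j(\eta)\qquad\text{on }\mathcal L_k,\quad j+k\le n .
\]
The product has norm at most $C_1=\prod_{l\ge1}(1+3|q|^l)$. Fix $j_0$ with $q^{2j_0}(C_1+1)\le\frac14$, and take $c_q$ so small that the error term for $j_0$ is at most $1$. Then $(qY^*)^{j_0}$ has norm at most $\frac12$ on $\mathcal L_k$ for $j_0+k\le n$. Splitting $(qY^*)^j$ into blocks of length $j_0$ finishes the proof.
\end{proof}

\begin{lemma}\label{le:rho}
Let $w_k=Y^{*k}1$ and $\rho_k=Yw_k-(1-q^k)w_{k-1}\in\mathcal L_{k-1}$. Then $\|\rho_k\|\le C\eta$ for $1\le k\le n$.
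\end{lemma}

\begin{proof}
By \eqref{eq:qccr}, $\rho_{k+1}=qY^*\rho_k+(1-q)Rw_k$, with $\rho_0=0$. Put $M_k=\max_{j\le k}\|w_j\|$. Lemma~\ref{le:edge} gives $\|\rho_k\|\le C\eta M_{k-1}$. Hence
\[
\|w_k\|^2=\langle Yw_k,w_{k-1}\rangle\le(1+|q|^k+C\eta)M_{k-1}^2 .
\]
Since $n\eta\le1$, it follows that $M_n\le C$.
\end{proof}

\subsection{The Uniform Estimate and Its Optimality}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Put $h_k=(1-q)^{k/2}H_k$. These polynomials are orthogonal in $L^2(\nu_q^1)$, with squared norms $\prod_{j=1}^k(1-q^j)\ge1/C$. We have $Jh_k=w_k$. Thus $e_k=Th_k$ satisfies $e_0=e_1=0$ and
\[
e_{k+1}=\mathsf y\,e_k-e_{k-1}+\rho_k+q^ke_{k-1},\qquad1\le k<n .
\]
Let $\mathsf T_j,\mathsf U_j$ be the Chebyshev polynomials of the first and second kind, evaluated at $\mathsf y/2$. Solving the recurrence gives, for $l\le n$,
\[
e_l=\sum_{k=1}^{l-1}\mathsf U_{l-1-k}\big(\rho_k+q^ke_{k-1}\big).
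\]
By Lemma~\ref{le:edge}, $\|\mathsf T_j\|\le\cosh(j\sqrt\eta)\le2$ for $j\le n$. Also $\mathsf U_j=2\mathsf T_j+2\mathsf T_{j-2}+\cdots$, where $\mathsf T_0$, if present, has coefficient $1$. In particular $\|\mathsf U_j\|\le4(j+1)$.

Insert this expansion in $\sum_k\mathsf U_{l-1-k}\rho_k$ and collect the terms containing each $\mathsf T_j$. That operator is applied to a sum of at most $l$ distinct $\rho_k$. They are orthogonal, so by Lemma~\ref{le:rho} the sum has norm at most $C\sqrt l\,\eta$. Therefore
\[
\|e_l\|\le Cl^{3/2}B_l,\qquad B_l=\eta+\sum_{1\le k<l}|q|^k\|e_{k-1}\| .
\]
It follows that $B_{l+1}\le(1+C|q|^ll^{3/2})B_l$. Hence $B_l\le C\eta$ and $\|e_l\|\le Cl^{3/2}\eta$. For $P=\sum_{l\le n}c_lh_l$, Proposition~\ref{pr:error} and the Cauchy-Schwarz inequality give
\[
\Err(P)\le2\sum_l|c_l|\,\|e_l\|\le Cn^2\eta\,\|P\|_{L^2(\nu_q^1)} .
\]

For optimality, take the GUE with $q=0$ and $s=t=1$. Then $\delta=1/D$ and $\Err(P)=\|P(X)-JP\|$. Let $P=\sum_{k\le n}(k+1)H_k$, so that $\|P\|^2=\sum_{k\le n}(k+1)^2\ge n^3/3$. For $x\ge2$ we have $H_k(x)\ge k+1$, and hence $P(x)\ge\|P\|^2$. By the Tracy-Widom theorem \cite{TW}, for large $D$ the largest eigenvalue of $X$ exceeds $2$ with probability at least some $c_1>0$. Using also $YY^*=1+R$, we get
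\[
\|P(X)\|^2\ge\frac{c_1n^3}{3D}\|P\|^2,\qquad\|JP\|^2\le(1+n/D)^n\|P\|^2 .
\]
Take $n=\lceil LD^{1/3}\rceil$ with $L$ a large constant. Then $\Err(P)\ge\|P\|$ for all large $D$, whereas $n^r\delta\to0$ for every $r<3$.
\end{proof}

\section{Convergence from Spectral Moments}\label{sec:spectrum}

We return to the model \eqref{eq:sniady}, with $d$ fixed. The odd moments of $X$ vanish. By \eqref{eq:wick}, $\E\tr X^{2r}=\sum_\pi F_\pi$, the sum being over the pairings of $2r$ points.

\subsection{Exchangeable Weights}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}(a)]
Condition (iv) implies convergence of all moments. For the converse, write
\[
\E\tr X^4=2+\alpha,\qquad\E\tr X^6=5+6\alpha+3\beta+\vartheta,\qquad\vartheta=\E[\chi(a,b)\chi(a,c)\chi(b,c)].
\]
The hypothesis says that $\alpha\to q$ and $3\beta+\vartheta\to3q^2+q^3$. If $q=0$, then $0\le\gamma\le\alpha$ gives (iii). Assume $q>0$.

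Let $k_j=|S_j|$. Let $w(k,l)=\E d^{-2|S\cap S'|}$ for independent uniform sets of sizes $k$ and $l$. This function is symmetric and nonincreasing in each variable. Put $M=\lceil N^{2/3}\rceil$. By \eqref{eq:DF}, uniformly in the indicated ranges,
\begin{equation}\label{eq:w}
w(k,l)=(1-\kappa l/N)^k+o(1)\ \ (k\le2M),\qquad w(k,l)=e^{-\kappa kl/N}+o(1)\ \ (k,l\le2M).
\end{equation}
In particular $w(M,M)\to0$.

Given $S_1,S_2,S_3$, the expectation defining $\vartheta$ factorizes over the points. A point in at least two of the sets contributes $d^{-2}$, and any other point contributes $1$. The number of points of the first kind is at most $|S_1\cap S_2|+|(S_1\cup S_2)\cap S_3|$. We claim that, given the sizes, the expectation is at least
\[
w(k_1,k_2)\,w(k_1,k_3)\,w(k_2,k_3)-o(1),
\]
uniformly. By symmetry, let $k_1\le k_2\le k_3$. If $k_2>M$, the product is $o(1)$. Otherwise the expectation is at least $w(k_1,k_2)w(k_1+k_2,k_3)$, and \eqref{eq:w} applies. This proves the claim.

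Harris's inequality for monotone functions of independent variables now gives $\vartheta\ge\alpha^3-o(1)$. Since $\beta\ge\alpha^2$, the hypothesis forces $\beta\to q^2$, that is, $\lambda(a)\to q$ in $L^2$.

Put $\phi(k)=\E w(k,k_3)$. If $a$ is drawn from $\Omega_{S_1}$, then $\phi(k_1)=\E[\lambda(a)\mid k_1]$, so $\phi(k_1)\to q$ in $L^2$. By monotonicity,
\[
\E|w(k_1,k_3)-\phi(k_3)|\le\E|w(k_1,k_3)-w(k_2,k_3)|=\E|\phi(k_1)-\phi(k_2)|\to0 .
\]
So $w(k_1,k_3)\to q$ in probability. As $q>0$ and $w(M,M)\to0$, we get $\mathbb P(k_1>M)^2\to0$. By \eqref{eq:w}, $\kappa k_ik_j/N\to-\log q$ in probability for $i\ne j$.

Given sizes at most $M$, the mean of $|S_1\cap S_2|$ is at most $(k_1+k_2)M/N$. Hence $\kappa|S_1\cup S_2||S_3\cup S_4|/N\to-4\log q$ in probability. By exchangeability and \eqref{eq:w},
\[
\gamma=\E\,w(|S_1\cup S_2|,|S_3\cup S_4|)\to q^4 .\qedhere
\]
\end{proof}

\subsection{General Weights}

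For a real symmetric kernel $W$ on a finite probability space and a simple graph $G$, put
\[
\mathsf t(G,W)=\E\prod_{uv\in G}W(x_u,x_v),\qquad m_{2r}(W)=\sum_\pi\mathsf t(G_\pi,W),
\]
where the $x_u$ are independent and $\pi$ runs over the pairings of $2r$ points. For the constant kernel $q$, the $m_{2r}$ are the even moments of $\nu_q^1$.

We perturb the constant kernel so as to adjust the densities of cliques independently. The use of quadratic forms over $\mathbb F_2$ to control clique densities goes back to Thomason \cite{Th}. Shapira and Tyomkyn \cite{ST} show that clique densities do not force quasirandomness; here the quantities to be preserved are the sums $m_{2r}$.

\begin{lemma}\label{le:fake}
For $0<q<1$ and $n\ge3$, there is a nonconstant kernel $W$ with values in $[0,1]$ such that $m_{2r}(W)=m_{2r}(q)$ for all $r\le n$.
\end{lemma}

\begin{proof}
On $\mathbb F_2^{2l}$, let $Q(x)=\sum_{j\le l}x_jx_{l+j}$ and $B(x,y)=Q(x+y)+Q(x)+Q(y)$. Then $\E(-1)^Q=2^{-l}=:\epsilon$.

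Let $\mathcal T$ be the disjoint union of the cycles $\mathbb Z/r\mathbb Z$ for $2\le r\le n$. We call its elements types. Put $\zeta(i,j)=1$ if $j$ is the successor of $i$, and $\zeta(i,j)=0$ otherwise. For $\theta=(\theta_2,\dots,\theta_n)\in[-1,1]^{n-1}$, define a symmetric function $\omega_\theta$ on $\mathcal T^2$ as follows. It is $0$ if the two types are equal or lie in different cycles, $\theta_r$ on the pair $\{0,1\}$ of $\mathbb Z/r\mathbb Z$, and $1$ otherwise. On $\mathcal T\times\mathbb F_2^{2l}$, with the uniform measure, set
\[
\Xi_\theta\big((i,x),(j,y)\big)=\omega_\theta(i,j)\,(-1)^{B(x,y)+\zeta(i,j)Q(x)+\zeta(j,i)Q(y)} .
\]

Let $G$ be a nonempty graph with at most $n$ vertices, none isolated, and fix the types $i_u$ of its vertices. The exponent in $\mathsf t(G,\Xi_\theta)$ is the quadratic form
\[
\sum_{uv\in G}B(x_u,x_v)+\sum_uz_uQ(x_u),\qquad z_u=\sum_{v\sim u}\zeta(i_u,i_v).
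\]
Its polar form is $\Gamma\otimes B$, where $\Gamma$ is the adjacency matrix of $G$ over $\mathbb F_2$ with diagonal $(z_u)$. The mean of the sign therefore has modulus at most $\epsilon^{\operatorname{rank}\Gamma}$, as one sees by squaring it.

Since $\Gamma$ is symmetric with no zero row, its rank is at least two unless all its entries are $1$. In that case $G$ is complete, the exponent is $Q(\sum_ux_u)$, and the mean is $\epsilon$. For this term to have nonzero weight, the types must be distinct and lie in one cycle. The conditions $z_u=1$ then say that they fill the cycle. Consequently, uniformly in $\theta$, the complete graphs satisfy
\[
\mathsf t(K_r,\Xi_\theta)=\epsilon\,r!\,|\mathcal T|^{-r}\theta_r+O(\epsilon^2),\qquad2\le r\le n,
\]
and $\mathsf t(G,\Xi_\theta)=O(\epsilon^2)$ for every other such $G$.

Let $W_\theta=q+\min(q,1-q)\,\Xi_\theta$ and $\Psi(\theta)=(m_{2r}(W_\theta)-m_{2r}(q))_{2\le r\le n}$. Expanding over sets of edges gives $\Psi(\theta)=\epsilon L\theta+O(\epsilon^2)$, where $L$ is lower triangular and independent of $l$. Its diagonal entries are positive, because exactly one pairing of $2r$ points has $G_\pi=K_r$.

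For large $l$, the continuous map $\theta\mapsto\theta-\epsilon^{-1}L^{-1}\Psi(\theta)$ sends the cube into itself. By Brouwer's theorem, $\Psi$ has a zero. The corresponding $W_\theta$ is nonconstant, since $\omega_\theta$ takes both values $0$ and $1$ when $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}(b)]
We may assume $n\ge3$. Take $W$ from Lemma~\ref{le:fake}. Its mean is $q$, because $m_4(W)=m_4(q)$. The density $\mathsf t(C_4,W)$ of the four-cycle is the sum of the fourth powers of the eigenvalues of $W$, and the largest eigenvalue is at least $q$. Since $W$ is not constant, $\mathsf t(C_4,W)>q^4$.

By \cite[Corollary 2.6]{LS}, there are graphs $\mathcal G_M$ on $M$ vertices whose homomorphism densities converge to $\mathsf t(G,W)$ for every $G$. Take $M=\lfloor N^{1/3}\rfloor$. Choose disjoint subsets of $\{1,\dots,N\}$ as follows: one point for each vertex of $\mathcal G_M$, and $M$ points for each pair of distinct nonadjacent vertices. Let $S(v)$ consist of the points assigned to $v$ or to a pair containing $v$. Give each $S(v)$ the weight $\sigma^2_{S(v)}=1/M$.

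Any fixed number of independent labels come from distinct vertices with probability $1-O(1/M)$. Given distinct vertices, the commutation factors of different pairs of labels depend on disjoint coordinates, so they are independent. Each has mean $1$ for adjacent vertices and $d^{-2M}$ otherwise.

Hence $F_\pi\to\mathsf t(G_\pi,W)$ for every pairing $\pi$, and $\gamma\to\mathsf t(C_4,W)>q^4$. The moments of order at most $2n$ thus converge to those of $\nu_q^1$, while $\liminf\Delta>0$ by \eqref{eq:crit}. Theorem~\ref{th:lower} completes the proof.
\end{proof}

\end{document}
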